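\documentclass[aps,prb,preprint,showpacs,showkeys,amsmath,amssymb]{revtex4}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\begin{document}

\title{Superdiffusion without randomness:
golden-correlated chains with arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider one-dimensional chains whose hopping amplitudes obey the golden
correlation $t_{AB}^2=t_{AA}t_{BB}$, with no assumption on the order of the
sites. We prove that for every sequence, and for almost every onsite contrast
that admits an extended state, the mean square displacement is at least
$c\,\tau^{3/2}/\ln\tau$ at all large times $\tau$. For $1<\theta\le 3/2$, the
contrasts at which its lower growth exponent is at most $\theta$ form a set of
Hausdorff dimension at most $(\theta-1)/(2-\theta)$, and explicit binary
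sequences attain this value. Dimer chains have no such protection. The results
apply to models of superlattices and DNA with a prescribed sequence.
\end{abstract}

\pacs{72.15.Rn, 71.55.Jv, 72.80.Le}
\keywords{disorder, correlation, anomalous diffusion}

\maketitle

Independent onsite disorder localizes the states of a one-dimensional
chain,\cite{And} but local constraints can leave isolated energies free of
backscattering. Such energies occur in lattices with correlated hopping and
onsite terms\cite{DKP} and in the random dimer model,\cite{DWP} where a wave
packet spreads as $\langle x^2\rangle\sim\tau^{3/2}$. Zhang and Ulloa\cite{ZU}
studied a binary chain in which each hopping amplitude is fixed by the two
species it joins. They showed that the golden correlation
$t_{AB}=\sqrt{t_{AA}t_{BB}}$ produces an extended state. For independently
drawn sites they obtained the $\tau^{3/2}$ law from simulations and a scaling
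argument.

The rigorous theory leaves a gap between random and arbitrary sequences. For
chains built from two blocks with commuting transfer matrices, Jitomirskaya,
Schulz-Baldes and Stolz\cite{JSS} proved that the $q$th position moment,
averaged over a time $T$, is almost surely at least $T^{q-1/2-o(1)}$ when the
blocks are independent. Under generic conditions this exponent is exact for the
disorder average.\cite{JS} For an arbitrary sequence, the best bound known to us
is $cT^{q-1}$,\cite{JSS,DT1} which for $q=2$ is ordinary diffusion. It is also
remarked in Ref.~\onlinecite{JSS} that some sequences are slower than random
ones. A similar gap appears in recent work on critical energies at a band
edge.\cite{NX} Lower bounds at individual times have been proved when there is
absolutely continuous spectrum,\cite{CL} which cannot be assumed here. In this
article we close the gap for the golden chain. We show that the exponent
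$q-1/2$ needs neither randomness nor time averaging, except on a null set of
parameters whose largest possible size we determine.

The question matters for the systems that motivated Ref.~\onlinecite{ZU}. A DNA
molecule or a grown superlattice has one definite sequence, and genomic
sequences have long-range correlations.\cite{Peng} A statement about almost
every independent sequence does not cover them.

The model is the tight-binding Hamiltonian on $\ell^2(\mathbb Z)$,
\begin{equation}\label{H}
(H\psi)_n=t_{n,n+1}\psi_{n+1}+t_{n-1,n}\psi_{n-1}+\varepsilon_n\psi_n .
\end{equation}
Given any sequence $t_n\in[t_-,t_+]$ with $t_->0$, and $0<k<\pi$, the golden
chain is defined by
\begin{equation}\label{gold}
t_{n,n+1}=\sqrt{t_nt_{n+1}},\qquad \varepsilon_n=-2t_n\cos k .
\end{equation}
When $t_n$ takes two values $t_{AA}\ne t_{BB}$, this is the chain of
Ref.~\onlinecite{ZU} with its extended state placed at $E=0$. The contrast
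$W=\varepsilon_B-\varepsilon_A=2(t_{AA}-t_{BB})\cos k$ then sweeps the whole
range $|W|<2|t_{AA}-t_{BB}|$. Null sets and Hausdorff dimensions are the same in
$k$ and in $W$. For $\psi_\tau=e^{-iH\tau}\delta_0$ we write
\[
P(\tau,R)=\sum_{|n|\ge R}|\psi_\tau(n)|^2,\quad
M_q(\tau)=\sum_n|n|^q|\psi_\tau(n)|^2,\quad
\bar M_q(T)=\frac2T\int_0^\infty e^{-2\tau/T}M_q(\tau)\,d\tau .
\]

\stm{Result 1}{Fix any sequence $t_n$ and any $0<s\le1$. For every $k$ outside a
set ${\cal E}_s$ of zero $s$-dimensional Hausdorff measure, there is $c>0$ such
that
\begin{equation}\label{main}
P(\tau,c\tau)\ge c\,(\tau\ln^2\tau)^{-1/(1+s)}
\end{equation}
for all large $\tau$. Hence
$M_q(\tau)\ge c^{q+1}\tau^q(\tau\ln^2\tau)^{-1/(1+s)}$ for every $q>0$. In
particular, $M_2(\tau)\ge c^3\tau^{3/2}/\ln\tau$ for almost every $k$.}

\stm{Result 2}{For any $t_{AA}\ne t_{BB}$ and $0<s\le1$, there are a binary
sequence and a compact set $K\subset(0,\pi)$ of positive $s$-dimensional
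Hausdorff measure such that $\bar M_q(T)\le T^{q-1/(1+s)+o(1)}$ for all $k\in K$
and $q\ge1$.}

Together they give, for $1<\theta\le3/2$,
\begin{equation}\label{dim}
\max_{\rm sequences}\ \dim_H\Big\{k:\ \liminf_{\tau\to\infty}
\frac{\ln M_2(\tau)}{\ln\tau}\le\theta\Big\}=\frac{\theta-1}{2-\theta}.
\end{equation}
To see this, write $\theta=2-1/(1+s)$. The set in (\ref{dim}) lies in
${\cal E}_{s'}$ for every $s'\in(s,1]$, and it contains $K$ for the sequence of
Result 2. An unscattered energy alone does not imply Result 1, as the next
statement shows.

\stm{Result 3}{Consider the dimer chain, with unit hopping and onsite energies
$\lambda$ or $0$ assigned in adjacent pairs. There is one sequence for which
$\bar M_q(T)\le T^{q-1+o(1)}$ for every $0<\lambda<2$ and $q\ge1$.}

Randomness will be replaced by Parseval's identity in $k$: no sequence can have
large Fourier sums at many wave numbers. This mechanism is known from the theory
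of decaying potentials, where it gives results for almost every
energy\cite{DK} and dimension bounds on exceptional energies.\cite{Rem} The
perturbative relation between localization length and power spectrum is also
well known.\cite{IK} We need a nonperturbative form of that relation, and a way
to pass from it to the packet at a given time.

We begin with the transmission. Let $H$ be any bounded operator (\ref{H}) with
positive hopping, and let
$J_n(\psi)=2t_{n,n+1}\im(\psi_n\bar\psi_{n+1})$ be the current. Assume that
$H\varphi=0$ has a solution with $J_n(\varphi)=1$ and
$0<\mu_-\le|\varphi_n|^2\le\mu_+$. We call an energy with such a solution
critical. For the golden chain,
\begin{equation}\label{phi}
\varphi_n=e^{-ikn}/\sqrt{2t_n\sin k}.
\end{equation}
Through the proof of Lemma 2, constants $c,C>0$ depend only on $\mu_\pm$ and an
upper bound for $\|H\|$.

On each bond write $(\psi_n,\psi_{n+1})=\alpha_n(\varphi_n,\varphi_{n+1})
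+\beta_n(\bar\varphi_n,\bar\varphi_{n+1})$. This change of basis and its inverse
are uniformly bounded. Substitution gives $J_n(\psi)=|\alpha_n|^2-|\beta_n|^2$
and
\begin{equation}\label{jump}
\alpha_n-\alpha_{n-1}=i\bar\varphi_n(H\psi)_n,\qquad
\beta_n-\beta_{n-1}=-i\varphi_n(H\psi)_n .
\end{equation}
Set $\mu_n=|\varphi_n|^2$, and define the travel time $x_n$ by $x_0=0$ and
$x_n-x_{n-1}=\mu_n$. Put $u(x)=\varphi_n^2/\mu_n$ on $(x_{n-1},x_n]$, so that
$|u|=1$. If $H\psi=z\psi$, the step (\ref{jump}) is exactly the flow from
$x_{n-1}$ to $x_n$ of
\begin{equation}\label{ode}
\frac{d}{dx}\binom{\alpha}{\beta}
=iz\begin{pmatrix}1&\bar u\\-u&-1\end{pmatrix}\binom{\alpha}{\beta},
\end{equation}
because the matrix is nilpotent. Along the flow,
$(|\alpha|^2-|\beta|^2)'=-2\,\im z\,|\alpha+\bar u\beta|^2$.

A block of consecutive sites with travel time $\ell$ has the transfer matrix
\[
{\sf U}(z)=\begin{pmatrix}a^\#&b\\ b^\#&a\end{pmatrix},\qquad \det{\sf U}=1,
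\]
where $a,b$ are polynomials and $f^\#(z)=\overline{f(\bar z)}$. The current
identity gives $|a|^2-|b|^2\ge1$ for $\im z\ge0$. Equality holds on the real
axis, where ${\cal T}=|a|^{-2}$ is the transmission coefficient in the basis
$\varphi,\bar\varphi$. Thus $a$ has no zeros in the closed upper half-plane, and
$\ln|a|$ is there the Poisson integral of its boundary values. The maximum
principle gives $|a^\#|,|b|,|b^\#|\le|a|$ in the same region.

Let $g(E)=\ln|a(E)|/(\pi E^2)\ge0$. Since $a=1-iz\ell+O(z^2)$, the Poisson
formula at $z=iy$ with $y\to0$ gives $\int g\,dE=\ell$. Consequently, for
$y>0$,
\begin{equation}\label{D}
D:=y\ell-\ln|a(iy)|=\int\frac{y^3g(E)}{E^2+y^2}\,dE
=\frac1{2\pi}\int\frac{y^3\ln(1/{\cal T})}{E^2(E^2+y^2)}\,dE .
\end{equation}
With $x$ measured from the start of the block, the Born approximation to $D$ is
\[
Q=\frac{y^2}{2}\int_0^\ell\!\!\int_0^\ell u(x)\bar u(x')e^{-2y|x-x'|}\,dx\,dx' .
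\]
Two-sided estimates of logarithmic integrals for systems like (\ref{ode}) are
due to Bessonov and Denisov,\cite{BD} and determinants were compared with their
quadratic terms by Killip, Vi\c{s}an and Zhang.\cite{KVZ} The version we need
has a short direct proof.

\stm{Lemma 1}{For every block and every $y>0$, $Q/11\le D\le 11Q$.}

To prove it, take $z=iy$ and let $\rho(x)=b/a$ for the part $[0,x]$ of the
block. Then $|\rho|\le1$ and $(\ln a)'=y(1+u\rho)$, so
$D=-y\,\re\int_0^\ell u\rho$. Equation (\ref{ode}) and its linearization read
\[
\rho'=-y(\bar u+2\rho+u\rho^2),\qquad w'=-y(\bar u+2w),\qquad \rho(0)=w(0)=0 .
\]
Solving for $w$ gives $Q=-y\,\re\int_0^\ell uw$. Introduce the norm
$\|f\|_*^2=\frac12|f(\ell)|^2+2y\int_0^\ell|f|^2$ and its inner product.
Integrating the derivatives of $|w|^2$, $\ln(1+|\rho|^2)$ and
$\re(\bar w\rho)$ yields, respectively,
\begin{align*}
Q&=\|w\|_*^2,\\
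D&=\tfrac12\ln(1+|\rho(\ell)|^2)+2y\int_0^\ell\frac{|\rho|^2}{1+|\rho|^2}
\ \ge\ \tfrac12\|\rho\|_*^2,\\
D+Q&=2\,\re\langle w,\rho\rangle_*+y\,\re\int_0^\ell u\bar w\rho^2
\ \le\ \tfrac52\|w\|_*\|\rho\|_* .
\end{align*}
Hence $(D+Q)^2\le\frac{25}{2}DQ$, or $D/Q+Q/D\le 21/2$. This proves Lemma 1.

The quantity $Q$ is controlled by the sums
$S_{n,N}=\sum_{l=n-N+1}^n\varphi_l^2$. For the golden chain these are Fourier
sums of $1/t_l$ at wave number $2k$. Define
\begin{equation}\label{R}
{\cal R}(y,L)=y^4\sum_{|n|\le L}\ \sum_{N\ge0}e^{-2\mu_-yN}
\big(1+|S_{n,N}|^2\big).
\end{equation}
We claim that if $y\le1$ and $yL\ge1/\mu_-$, every block inside $[-L,L]$
satisfies
\begin{equation}\label{DR}
D\le C\big({\cal R}+{\cal R}^{2/3}\big).
\end{equation}
Consider
\[
w_\infty(x)=-y\int_0^\infty e^{-2yr}\bar u(x-r)\,dr
=-2y^2\int_0^\infty e^{-2yr}\Big(\int_{x-r}^x\bar u\Big)dr .
\]
If $x$ belongs to site $n$ and $x-r$ to site $n-N$, the inner integral has
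modulus at most $|S_{n,N}|+2\mu_+$, and $r\ge(N-1)\mu_-$. The Cauchy--Schwarz
inequality then gives ${\cal B}:=y\int|w_\infty|^2\le C{\cal R}$, where the
integral runs over the sites $|n|\le L$. Also $|w_\infty|\le\frac12$ and
$|w_\infty'|\le2y$. If $|w_\infty|=h$ at some point of this range, it is at
least $h/2$ on an adjacent interval of length $h/4y$ within the range. So
$h^3\le16{\cal B}$. On a block starting at $x_*$ we have
$w=w_\infty-e^{-2y(x-x_*)}w_\infty(x_*)$. Therefore
$Q\le4{\cal B}+2(16{\cal B})^{2/3}$, and Lemma 1 gives (\ref{DR}).

We turn to the time evolution, starting with three elementary facts. First,
expanding the exponential shows that
\begin{equation}\label{speed}
\big\|1_{|n|\ge R}\,e^{-iH\tau}\,1_{|n|<R/2}\big\|\le2^{1-R/2}
\qquad\text{if } |\tau|\,\|H\|\le R/4e .
\end{equation}
Second, let $G(z)=(H-z)^{-1}$ and $\psi=G(z)\delta_0$, with $z=E+i\eta$ and
$\eta>0$. For $n\ge0$ the current is $J_n=2\eta\sum_{l>n}|\psi_l|^2>0$. Thus
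$r_n=\beta_n/\alpha_n$ is analytic in $z$, and $|r_n|<1$. Inverting the transfer
matrix of the block $(n,n']$ gives
\begin{equation}\label{weyl}
\alpha_n=(a-br_{n'})\,\alpha_{n'},\qquad
r_n=-\frac{b^\#}{a}+\frac{r_{n'}}{a(a-br_{n'})} .
\end{equation}
On the negative half-line the analogous formulas hold for
$r'_n=\alpha_n/\beta_n$, with $b$ and $-b^\#$ exchanged. Third,
\begin{equation}\label{G00}
|G_{00}(iy)|\le C\qquad(0<y\le1).
\end{equation}
Indeed, by (\ref{ode}) the norm of $(\alpha_n,\beta_n)$ changes by a bounded
factor for $0\le n\le1/y$. Hence
$\im G_{00}=y\|\psi\|^2\ge c|G_{00}|^2$.

\stm{Lemma 2}{There is $\kappa\in(0,1)$, depending only on $\mu_\pm$ and the
bound on $\|H\|$, such that $1/(\kappa\tau)\le y\le\kappa$ and
${\cal R}(y,\tau/\kappa)\le\kappa$ imply $P(\tau,\kappa\tau)\ge\kappa y$.}

Suppose this fails. Letting $\kappa\to0$ produces a sequence of counterexamples
along which $y\to0$, $y\tau\to\infty$, $L/\tau\to\infty$ and
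${\cal R}(y,L)\to0$, where $L=\tau/\kappa$. By (\ref{DR}), $D\to0$ uniformly
over the blocks in $[-L,L]$. We reach a contradiction by showing that
$P(\tau,c\tau)\ge cy$ eventually, with $c$ fixed. Fix $p>0$ and take
$z=E+i\eta$ with $\eta=p/\tau$. For functions of $E$, the symbol $o(1)$ will
mean convergence to zero in measure on bounded sets of $E/y$.

The first step is to show that blocks in $[-L,L]$ with $\ell=O(\tau)$ satisfy
\begin{equation}\label{free}
\ln|a(z)|=\eta\ell+o(1),\qquad b/a=o(1),\qquad b^\#/a=o(1).
\end{equation}
The Poisson formula and $\int g=\ell$ give
\[
\ln|a(z)|-\eta\ell=\int\Big[\frac{\eta E'^2}{(E'-E)^2+\eta^2}-\eta\Big]
g(E')\,dE' .
\]
Let $|E|\le\Lambda y$ and $\Lambda'\ge2\Lambda\ge2$. By (\ref{D}), the integral
of $g$ over $|E'|\le\Lambda'y$ is at most $(1+\Lambda'^2)D/y$. The contribution
of this region therefore has $L^1(dE/y)$ norm at most
$(1+\Lambda'^2)(\pi\Lambda'^2+2\Lambda\eta/y)D$, which tends to zero. For
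$|E'|>\Lambda'y$ the bracket has modulus at most $C\eta\Lambda/\Lambda'$, so
this region contributes at most $C\eta\ell\Lambda/\Lambda'$. Since
$\eta\ell=O(1)$, letting $\Lambda'\to\infty$ proves the first claim. Next,
$|b/a|^2$ and $|b^\#/a|^2$ are bounded subharmonic functions with boundary
values $1-|a|^{-2}\le\min(1,2\ln|a|)$. Split their Poisson majorant at
$|E'|=2\Lambda y$. Their means over $|E|\le\Lambda y$ are then bounded by a
$\Lambda$-dependent constant times $D+\eta/y$, which completes (\ref{free}).

The second step determines $\psi=G(z)\delta_0$. For $0\le n=O(\tau)$, apply
(\ref{weyl}) and (\ref{free}) to a block of travel time $\Lambda\tau+O(1)$. This
gives $|r_n|\le e^{-2p\Lambda}+o(1)$ for every $\Lambda$, so $r_n=o(1)$. In the
same way $r'_n=o(1)$ on the left. At the source, (\ref{jump}) becomes
\[
\alpha_0-r'_{-1}\beta_{-1}=i\bar\varphi_0(1+z\psi_0),\qquad
r_0\alpha_0-\beta_{-1}=-i\varphi_0(1+z\psi_0),
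\]
with $\psi_0=\alpha_0(\varphi_0+r_0\bar\varphi_0)$. When $z$, $r_0$ and
$r'_{-1}$ tend to zero, this linear system gives
\begin{equation}\label{source}
\alpha_0=i\bar\varphi_0+o(1),\qquad \beta_{-1}=i\varphi_0+o(1),\qquad
G_{00}=i\mu_0+o(1).
\end{equation}
The same conclusion holds at the single point $z_*=i(y+2\eta)$. Indeed, the
values of $r_0$ and $r'_{-1}$ there are Poisson averages of their values on
$\im z=\eta$, and they tend to zero by bounded convergence.

Choose sites $n_\pm$ with $x_{n_\pm}=\pm\tau/2+O(1)$, and let $\Omega$ be the
complement of $(n_-,n_+]$. Equations (\ref{weyl}), (\ref{free}) and
(\ref{source}) give $\pm J_{n_\pm}=\mu_0e^{-p}+o(1)$. Since
$\eta\|\psi\|^2=\im G_{00}$, it follows that
\begin{equation}\label{inout}
\eta\|1_\Omega\psi\|^2=\mu_0e^{-p}+o(1),\qquad
\eta\|1_{\Omega^c}\psi\|^2=\mu_0(1-e^{-p})+o(1).
\end{equation}

The third step passes to the time domain. Define the filtered packet
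\[
\Phi_\tau=y\int_0^\tau e^{-y(\tau-\tau')}\psi_{\tau'}\,d\tau'
=\frac{y}{y-iH}\big(e^{-iH\tau}-e^{-y\tau}\big)\delta_0 .
\]
By (\ref{G00}), $\|\Phi\|^2\le4y\,\im G_{00}(iy)\le Cy$ at all positive times.
For a set of sites $Z$, put $F_Z(v)=\|1_Z\Phi_{v\tau}\|^2/(\mu_0y)$.
Plancherel's theorem gives
\[
2p\int_0^\infty e^{-2pv}F_Z(v)\,dv
=\frac1{\pi\mu_0}\int\frac{y\,\eta\|1_ZG(E+i\eta)\delta_0\|^2}
{E^2+(y+\eta)^2}\,dE .
\]
For $Z=\mathbb Z$ the right side equals
$y\,\im G_{00}(z_*)/[\mu_0(y+\eta)]$, which tends to $1$. For $Z=\Omega$ and
$Z=\Omega^c$, Fatou's lemma and (\ref{inout}) give lower limits of at least
$e^{-p}$ and $1-e^{-p}$. These add up to $1$, so both are limits. Thus, for
every $p>0$,
\[
\int_0^\infty e^{-2pv}F_\Omega(v)\,dv\ \longrightarrow\
\int_{1/2}^\infty e^{-2pv}\,dv .
\]
For positive measures, convergence of Laplace transforms implies convergence of
distribution functions at continuity points of the limit.\cite{Fel} Hence
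$\int_{1-\gamma}^1F_\Omega\to\gamma$ for fixed $0<\gamma<1/4$. So eventually
$\|1_\Omega\Phi_{\tau_1}\|^2\ge\mu_0y/2$ at some
$\tau_1\in[(1-\gamma)\tau,\tau]$.

It remains to remove the filter. With $\tau_0=(1-2\gamma)\tau$,
\[
\Phi_{\tau_1}=e^{-y(\tau_1-\tau_0)}\Phi_{\tau_0}
+y\int_{\tau_0}^{\tau_1}e^{-y(\tau_1-\tau')}\psi_{\tau'}\,d\tau' .
\]
The first term has norm $o(\sqrt y)$, because $y\tau\to\infty$. Therefore
$\|1_\Omega\psi_{\tau'}\|^2\ge\mu_0y/3$ at some $\tau'\in[\tau_0,\tau]$. All
sites of $\Omega$ have $|n|\ge R:=\tau/3\mu_+$. Choose $\gamma$ so that
$2\gamma\tau\|H\|\le R/4e$. Then (\ref{speed}) gives
\[
P(\tau,R/2)^{1/2}\ge\sqrt{\mu_0y/3}-2^{1-R/2}.
\]
Since $y\ge1/\tau$, we get $P(\tau,R/2)\ge\mu_-y/4$ eventually. This proves
Lemma 2.

We can now prove Result 1. It suffices to take $k$ in a compact subinterval of
$(0,\pi)$, on which $\mu_\pm$ and $\kappa$ can be fixed. Set
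$y_j=(j^22^j)^{-1/(1+s)}$. Let ${\cal E}_s$ be the Borel set of those $k$ for
which ${\cal R}(y_j,2^j/\kappa)$ does not tend to zero. For $k\notin{\cal E}_s$,
Lemma 2 applies with $y=y_j$ to all $\tau\in[2^{j-1},2^j]$ once $j$ is large.
This gives (\ref{main}).

Suppose that ${\cal E}_s$ had positive $s$-dimensional measure. By Frostman's
lemma\cite{Mat} it would carry a nonzero finite measure $\nu$ with
$\nu(I)\le|I|^s$ for every interval $I$. By (\ref{phi}),
$|S_{n,N}|=|f(k)|/(2\sin k)$, where $f(k)=\sum_{l=1}^Ne^{-2ikl}/t_{n-N+l}$.
Parseval's identity gives $\int_0^\pi|f|^2\le CN$ and
$\int_0^\pi|f'|^2\le CN^3$, whatever the sequence. As in Gallagher's proof of
the large sieve,\cite{Gal} divide $[0,\pi]$ into $N$ equal intervals $I$. Then
\[
\sum_I\sup_I|f|^2\le\frac N\pi\int_0^\pi|f|^2+2\int_0^\pi|ff'|\le CN^2 .
\]
Hence $\int|S_{n,N}|^2d\nu\le CN^{2-s}$, and (\ref{R}) gives
$\int{\cal R}(y,L)\,d\nu\le CLy^{1+s}$. It follows that
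\[
\int\sum_j{\cal R}(y_j,2^j/\kappa)\,d\nu\le C\sum_jj^{-2}<\infty .
\]
So ${\cal R}(y_j,2^j/\kappa)\to0$ for $\nu$-almost every $k$. This contradicts
the definition of ${\cal E}_s$ and proves Result 1.

We next show how transport can be slowed at exceptional parameters. Following
Damanik and Tcheremchantsev,\cite{DT2} we obtain upper bounds from large
transfer matrices at complex energies. From here on, constants may depend on the
chain and its parameters.

\stm{Lemma 3}{Let $H$ have one or two distinguished critical energies. Let
$s\ge0$ and $L_j=2^{j(1+s)+o(j)}$. Suppose that for all large $j$ the following
holds. Whenever $|E|\le2\|H\|$, $E$ is at least $2^{-j}$ away from these
energies, and $0<\eta\le c2^{-j}$, each of $[1,L_j]$ and $[-L_j,-1]$ contains a
block with $\|{\sf U}(E+i\eta)\|\ge e^{cj^2}$. Then
$\bar M_q(T)\le T^{q-1/(1+s)+o(1)}$ for $q\ge1$.}

For the proof put $\eta=1/T$. The time-averaged probability of $|n|>L_j$ is
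\[
\bar P_j=\frac\eta\pi\int\|1_{|n|>L_j}G(E+i\eta)\delta_0\|^2\,dE .
\]
A window of half-width $y=2^{-j}$ about a critical energy, taken to be $0$,
contributes at most
\[
\frac1\pi\int_{-y}^y\im G_{00}(E+i\eta)\,dE\le2y\,\im G_{00}(iy+i\eta)\le Cy,
\]
by the Poisson formula and (\ref{G00}). Energies $|E|>2\|H\|$ contribute at most
$C2^{-L_j}$, by the Neumann series. At any other energy, let $(n,n']$ be the
given block on the right. The sites $n'+1$ and $n'+2$ alone give
$J_{n'}\ge c\eta|\alpha_{n'}|^2$, so $1-|r_{n'}|\ge c\eta$. Also
$|\alpha_n|\le C/\eta$ and $\|{\sf U}\|\le2|a|$. Equation (\ref{weyl}) now
yields
\[
\sum_{l>n'}|\psi_l|^2\le\frac{|\alpha_{n'}|^2}{2\eta}
\le C\eta^{-5}\|{\sf U}\|^{-2}.
\]
The left side of the chain is treated in the same way.

Fix a small $\gamma>0$, and let $j_0\le j\le j_1$ be the range in which
$T^\gamma\le2^j\le T^{(1-\gamma)/(1+s)}$. In this range $e^{-cj^2}$ is smaller
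than any power of $T$, so $\bar P_j\le C2^{-j}$. By (\ref{speed}), the sites
$|n|>T^{1+\gamma}$ contribute $O(1)$ to $\bar M_q$. Thus
\[
\bar M_q\le L_{j_0}^q+C\sum_{j_0\le j<j_1}L_{j+1}^q2^{-j}
+CT^{(1+\gamma)q}2^{-j_1}+O(1).
\]
Letting $T\to\infty$ and then $\gamma\to0$ proves Lemma 3.

Both examples are described by the matrices
${\sf X}(e)=\bigl(\begin{smallmatrix}e&-1\\1&0\end{smallmatrix}\bigr)$. In the
golden chain, $\chi_n=\sqrt{t_n}\,\psi_n$ obeys
\begin{equation}\label{chi}
\chi_{n+1}+\chi_{n-1}=(2\cos k+z/t_n)\chi_n ,
\end{equation}
so each site has the matrix ${\sf X}(2\cos k+z/t_n)$. In the dimer chain, the
letters $A$ and $B$ denote pairs of sites, with matrices
${\sf X}(z-\lambda)^2$ and ${\sf X}(z)^2$. At $E=\lambda$ and $E=0$ one of these
equals $-1$ and the other is elliptic, so both energies are critical. The norms
of these products are comparable to $\|{\sf U}\|$, and reversing a word does not
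change them. We build each sequence on $n\ge1$ by concatenating generations
$j=1,2,\dots$, and reflect it by $n\to1-n$.

Every generation $j$ contains each word of at most $\log_2j$ letters, repeated
$j^2$ times. We claim that this verifies the hypothesis of Lemma 3 at any fixed
distance $\delta_0>0$ from the critical energies just named. At every other real
energy the two letter matrices $X,Y$ do not commute, and some word in them has
$|\tr|>2$. This is clear if one of them is hyperbolic. Otherwise there are three
cases.

(i) Both are elliptic. In a basis where $X$ is a rotation, $XY-YX$ is symmetric,
traceless and nonzero. Hence $\tr XYX^{-1}Y^{-1}=2-\det(XY-YX)>2$. The inverse
of an elliptic matrix is a limit of its positive powers, so a word with
$|\tr|>2$ exists.

(ii) $X$ is elliptic and $Y$ is parabolic, or vice versa. Then $\tr Y^NX$ is
unbounded in $N$, because $X$ has no real eigenvector.

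(iii) Both are parabolic. This happens only in the golden chain, and
$\tr{\sf X}(2){\sf X}(-2)=-6$.

By continuity and compactness, finitely many words suffice to give
$|\tr|\ge2+c$ at all the energies concerned and all small $\eta$. Their
$j^2$-fold repetitions have norm at least $e^{cj^2}$, which proves the claim.

For Result 2, the energies $2^{-j}\le|E|\le\delta_0$ are blocked by Bragg
mirrors. Write $1/t_n=m+m'\sigma_n$ with $\sigma_n=\pm1$ and $m'>0$. A mirror of
wave number $\zeta$ is a run of sites with
$\sigma_n={\rm sgn}\cos2\zeta n$, where $n$ counts from its start and
${\rm sgn}\,0=1$. Given a small $\gamma>0$, there are an integer $N_0$ and a
closed interval $I_0\subset(0,\pi)$ with the following property. For
$\zeta\in I_0$, the means of $\sigma_n$ and $\sigma_ne^{\pm2i\zeta n}$ over any
$N_0$ consecutive sites are within $\gamma$ of $0$ and $2/\pi$, respectively.
This holds at an irrational $\zeta/\pi$ by Weyl equidistribution, uniformly in
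the starting phase. It persists for nearby $\zeta$, as one sees by bounding the
step function above and below by continuous functions.

Inside a mirror, (\ref{chi}) reads
$\chi_{n+1}+\chi_{n-1}-2\cos\zeta\,\chi_n=V_n\chi_n$, where
\[
V_n=Em'\sigma_n+d_n,\qquad d_n=2\cos k+Em-2\cos\zeta+i\eta/t_n .
\]
Apply (\ref{jump}) with the plane wave $e^{-i\zeta n}/\sqrt{2\sin\zeta}$. One
step has the matrix
\[
1+\frac{iV_n}{2\sin\zeta}
\begin{pmatrix}1&e^{2i\zeta n}\\-e^{-2i\zeta n}&-1\end{pmatrix}.
\]
Any $N_0$ consecutive steps therefore give
\[
1+h(\Sigma+{\sf Y}),\qquad h=\frac{Em'N_0}{\pi\sin\zeta},\qquad
\Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Here $\|{\sf Y}\|\le C_0(\gamma+\max|d_n|/|Em'|)+C|E|$ when
$\max|d_n|\le|Em'|$ and $|E|$ is small, with $C_0$ an absolute constant. Fix
$\gamma$ so that $C_0\gamma\le1/6$. Suppose that $\|{\sf Y}\|\le1/3$ and
$|h|\le1$, and use orthonormal coordinates in which
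$h\Sigma={\rm diag}(|h|,-|h|)$. A vector with $|v_2|\le|v_1|$ is then mapped to
one with $|v_1'|\ge(1+|h|/2)|v_1|$ and $|v_2'|\le|v_1|$. By iteration, a mirror
of $N$ sites has a transfer matrix of norm at least $ce^{c|E|N}$.

Let $K$ lie in the interior of $I_0$. Take it to be a self-similar Cantor set of
dimension $s$ if $s<1$, and an interval if $s=1$. It has positive
$s$-dimensional measure and is covered by $C2^{ls}$ intervals of length
$2^{-l}$. For each $1\le l\le j$, consider the points $\zeta$ of the grid
$(2^{-l}/j)\mathbb Z$ within $j2^{-l}$ of $K$. There are at most $Cj^22^{ls}$ of
them. Add to generation $j$ one mirror of $j^22^l$ sites for each such point.
The first $j$ generations then fit in a length $L_j=Cj^42^{j(1+s)}$.

Now let $k\in K$, $2^{-l}\le|E|\le2^{1-l}$ and $|E|\le\delta_0$, with $\delta_0$
small. The solution $k'$ of $2\cos k'=2\cos k+Em$ satisfies
$|k'-k|\le C2^{-l}$. For large $j$, one of the chosen points $\zeta\in I_0$ lies
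within $2^{-l}/j$ of $k'$. Then $|d_n|\le2|E|/j+\eta/t_-$, so
$\|{\sf Y}\|\le1/3$ for $\eta\le c2^{-j}$. The corresponding mirror has norm at
least $e^{cj^2}$, and Lemma 3 gives Result 2.

For Result 3, add instead to generation $j$ the words $A^NB$ and $B^NA$, each
repeated $j^2$ times. Here $N$ runs over the integers
$\lceil(1+1/j)^l\rceil\le2^{j+4}$, $l\ge0$. There are $O(j^2)$ such integers, so
$L_j=Cj^42^j$, and the sequence does not depend on $\lambda$. Put
$e=z-\lambda$ and $\vartheta=Ne$. For bounded $\vartheta$,
\[
{\sf X}(e)^{2N}=(-1)^N\begin{pmatrix}\cos\vartheta&\sin\vartheta\\
-\sin\vartheta&\cos\vartheta\end{pmatrix}+O(|e|).
\]
Up to sign, the trace for the word $A^NB$ is thus
\[
(\lambda^2-2)\cos\vartheta+2\lambda\sin\vartheta+O(|e|).
\]
For real $\vartheta$, the modulus of the main term has period $\pi$ and maximum
$\sqrt{\lambda^4+4}>2$. If $2^{-j}\le|\re e|\le\delta_0$, an available $N$ brings
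$\vartheta$ within $O(1/j+\delta_0+2^j\eta)$ of a maximum with
$\pi\le|\vartheta|\le2\pi$. So $|\tr|\ge2+c$ when $\delta_0$ and $2^j\eta$ are
small and $j$ is large. The words $B^NA$ do the same near $E=0$, with $\lambda$
replaced by $-\lambda$. Lemma 3 with $s=0$ proves Result 3. Physically, an
interface between long $A$ and $B$ dimer crystals reflects a finite fraction of
a Bloch wave, whereas golden interfaces are matched at $E=0$.

Lemma 2 also gives bounds at a specified contrast, without the logarithm, which
could be tested in superlattices grown to a chosen pattern. If
$|S_{n,N}|^2\le CN$ for all $n$ and $N$, then ${\cal R}\le CLy^2$. The choice
$y=c\tau^{-1/2}$ gives $M_q(\tau)\ge c\tau^{q-1/2}$ at large times. The
Rudin--Shapiro sequence, continued to $n<0$ by reflection, satisfies this
condition at every $k$. Its Fourier sums over dyadic blocks of length $N$ are at
most $\sqrt{2N}$,\cite{Rud} and any interval splits into such blocks with at
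most two of each length.

Similarly, let $1/t_n$ be any stationary random sequence, and suppose that its
power spectrum gives mass $O(h)$ to $[2k-h,2k+h]$. The decay of the Fej\'er
kernel then gives $\mathbb E|S_{n,N}|^2\le CN$. By Markov's inequality, Lemma 2
applies with probability at least $1/2$ for $y=c\tau^{-1/2}$. Hence
$\mathbb E M_q(\tau)\ge c\tau^{q-1/2}$ at large times. Only the two-point
function enters, and by Lebesgue's differentiation theorem the condition holds
at almost every $k$. Long-range correlations that make the power spectrum
diverge only at zero wave number do not affect it.

Finally, the conduction channels proposed for DNA in Ref.~\onlinecite{ZU}
survive for every base sequence under the golden correlation. (A common negative
sign of the hoppings is removed by $\psi_n\to(-1)^n\psi_n$.) Take
$k\notin{\cal E}_1$ and the block $[1,L]$ with $2^{j-1}\le L\le2^j$. Equations
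(\ref{D}) and (\ref{DR}) and Jensen's inequality give
\[
\frac1{2y_j}\int_{-y_j}^{y_j}{\cal T}(E)\,dE\ \ge\ e^{-2\pi D}\ \longrightarrow\ 1 .
\]
The molecule is therefore almost transparent on most of a window of width of
order $1/(\sqrt L\ln L)$. The same holds with periodic leads of either species,
whose Bloch waves differ from $\varphi$ at the contacts by a phase and an error
$O(E)$. We have not determined the best power of the logarithm in (\ref{main}),
and we have not treated the band edge $|W|=2|t_{AA}-t_{BB}|$ or departures from
the golden correlation.

\begin{thebibliography}{99}
\bibitem{And} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958); R. Carmona,
A. Klein, and F. Martinelli, Commun. Math. Phys. \textbf{108}, 41 (1987).
\bibitem{DKP} D. H. Dunlap, K. Kundu, and P. Phillips, Phys. Rev. B \textbf{40},
10999 (1989).
\bibitem{DWP} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett.
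\textbf{65}, 88 (1990).
\bibitem{ZU} W. Zhang and S. E. Ulloa, Phys. Rev. B \textbf{69}, 153203 (2004);
arXiv:cond-mat/0403197.
\bibitem{JSS} S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math.
Phys. \textbf{233}, 27 (2003), Theorems 1 and 4.
\bibitem{JS} S. Jitomirskaya and H. Schulz-Baldes, Commun. Math. Phys.
\textbf{273}, 601 (2007).
\bibitem{DT1} D. Damanik and S. Tcheremchantsev, Commun. Math. Phys.
\textbf{236}, 513 (2003).
\bibitem{NX} F. Nakano and X. Xia, arXiv:2611.32132. For related band-edge
bounds see L. Li, W. Wang, and S. Zhang, arXiv:2601.08796.
\bibitem{CL} C. Chen and Y. Li, arXiv:2612.48159.
\bibitem{Peng} C.-K. Peng \emph{et al.}, Nature \textbf{356}, 168 (1992).
\bibitem{DK} P. Deift and R. Killip, Commun. Math. Phys. \textbf{203}, 341
(1999).
\bibitem{Rem} C. Remling, Proc. Amer. Math. Soc. \textbf{128}, 161 (2000).
\bibitem{IK} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. \textbf{82},
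4062 (1999).
\bibitem{BD} R. Bessonov and S. Denisov, arXiv:1711.05671, arXiv:1903.05622, and
arXiv:2203.07132.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an, and X. Zhang, Geom. Funct. Anal.
\textbf{28}, 1062 (2018).
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. (Wiley, 1971), Sec.~XIII.1, Theorem 2a.
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces} (Cambridge University Press, 1995), Theorem 8.8.
\bibitem{Gal} P. X. Gallagher, Mathematika \textbf{14}, 14 (1967).
\bibitem{DT2} D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc.
\textbf{20}, 799 (2007).
\bibitem{Rud} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959).
\end{thebibliography}

\end{document}
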